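# Derived motivic measures over every field, and a splitting theorem for the K-theory of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field with resolution of singularities, Nanavaty lifted the Gillet–Soulé measure and the compactly supported $\mathbb A^1$-Euler characteristic to maps of spectra that factor through the K-theory of cdh sheaves. We prove that, over every field, the K-theory of varieties is a retract of the K-theory of compact cdh sheaves, as an $E_\infty$-ring. Thus Nanavaty's first two measures are split injective in all degrees, and every derived motivic measure factors through them. We also lift the $\mathbb A^1$-Euler characteristic to an $E_\infty$-map over every field, without resolution of singularities and without inverting the characteristic in the target.

## 1. Introduction

Let $k$ be a field, with exponential characteristic $e$ and perfect closure $k'$. A *variety* is a separated $k$-scheme of finite type. Let $K(\mathcal V_k)$ be the K-theory spectrum of varieties of Zakharevich and Campbell [Z, Ca, CZ]. A *derived motivic measure* is a map of spectra out of $K(\mathcal V_k)$. Write $\operatorname{End}(\mathbf 1_k)$ for the endomorphism spectrum of the unit of $\mathrm{SH}(k)$. Its $\pi_0$ is $\mathrm{GW}(k)$.

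### Previous results

Assuming resolution of singularities, Nanavaty [N, Theorem 1.1] constructs a homotopy commutative diagram of spectra. It begins with maps

$$K(\mathcal V_k)\longrightarrow K(\mathrm s\mathbb V_*^{\mathrm{perf}})\longrightarrow K(\mathrm{sShv}^{\mathrm{perf}}_{\mathrm{cdh},*})\tag{1}$$

to the K-theory of simplicial smooth projective varieties and of simplicial cdh sheaves. One branch continues through $\mathrm{SH}(k)$ to $\operatorname{End}(\mathbf 1_k)$. The other continues through Voevodsky motives to Chow motives, and lifts the measure of Gillet–Soulé [GS].

The closest other results are these.

* Braunling–Groechenig–Nanavaty [BGN] lift the standard realizations. Lieber [Li] obtains derived measures from six-functor formalisms over general bases.
* Alameddin [Al] studies sheaf-valued measures on $K_0$. Campbell–Kuijper–Merling–Zakharevich [CKMZ] construct a derived sheaf-valued measure, building on [Ku].
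* Röndigs [Rö] constructs the multiplicative trace to $\operatorname{End}(\mathbf 1_k)$ in characteristic zero, using [HSS].
* In characteristic $p$, combining [Li], [HSS] and [EK] gives a map of spectra to $\operatorname{End}(\mathbf 1_k)[1/p]$. For $p$ odd, an integral measure is known on $\pi_0$; see [BM].

To my knowledge, none of these measures was known to be injective, and no integral lift of the Euler characteristic was known in positive characteristic without resolution.

### New results

Let $\mathcal D$ be the ∞-category of cdh sheaves of spectra on varieties, and put $h(X)=\Sigma^\infty_+X$. Let $\mathcal D^\omega$ be the subcategory of compact objects. Let $\mathcal D^{\mathrm{prop}}\subset\mathcal D^\omega$ be the smallest stable full subcategory containing $h(X)$ for all proper $X$. The categories $\mathcal D^{\mathrm{prop}}$ and $\mathcal D^\omega$ replace the two categories in (1). For a compactification $X\subset\bar X$, put

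$$h^c(X)=\operatorname{cofib}\bigl(h(\bar X\setminus X)\to h(\bar X)\bigr).$$

**Theorem A.** *For every field $k$ there are maps of $E_\infty$-rings*

$$K(\mathcal V_k)\xrightarrow{\ \mu\ }K(\mathcal D^{\mathrm{prop}})\longrightarrow K(\mathcal D^\omega)\xrightarrow{\ \rho\ }K(\mathcal V_k)$$

*whose composite is homotopic to the identity, with $\mu[X]=[h^c(X)]$. The map $\mu$ is an isomorphism on $\pi_0$. For every $i\ge1$, its cokernel on $\pi_{4i+1}$ contains elements of infinite order.*

**Corollary B.** *If $k$ admits resolution of singularities, both measures in (1) are split injections of spectra. Hence every derived motivic measure factors through each of them.*

Say that $k$ satisfies (RS) if every integral variety receives a projective birational morphism from a smooth variety.

**Theorem C.** *Let $k$ be any field and put $\Lambda=\mathbb Z[1/e]$. If (RS) holds, one may instead take $\Lambda=\mathbb Z$. Let $R$ be a commutative $\Lambda$-algebra. There are maps of $E_\infty$-rings*

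$$\begin{array}{ccccccc}
K(\mathcal V_k)&\to&K(\mathcal D^\omega)&\to&K(\mathrm{SH}(k)_\Lambda^\omega)&\xrightarrow{\ \tau\ }&\operatorname{End}(\mathbf 1_k)\\
&&\downarrow\\
&&K(\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k',R))&\to&K(\mathrm{Ch}^b\,\mathrm{Chow}^{\mathrm{eff}}(k',R))
\end{array}$$

*where the first map is the split injection of Theorem A. They have the following properties.*

1. *The map $\tau$ lifts the categorical trace, whose target is $\operatorname{End}(\mathbf 1_k)_\Lambda$. For $f\colon X\to\operatorname{Spec}k$, the top row sends $[X]$ to a lift of the compactly supported $\mathbb A^1$-Euler characteristic $\dim(f_!\mathbf 1)\in\mathrm{GW}(k)\otimes\Lambda$.*
2. *The lower branch sends $[X]$ to the class of the weight complex of the compactly supported motive $M^c(X)$. Thus it lifts the Gillet–Soulé measure.*
3. *If $k$ is perfect, the $E_\infty$-lift $\tau$ is unique up to contractible choice. Its restriction to the K-theory of dualizable objects of $\mathrm{SH}(k)$ is the integral categorical trace.*

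The main new statements are the retraction $\rho$ and the integral lift $\tau$. The proofs of Theorems A and C do not use [N]. Only Theorem C(3) uses the recent preprint of Bachmann–Hopkins [BHop].

There are two limitations. First, without (RS), the Chow-valued measure still needs $1/e\in R$. An integral version is open even on $\pi_0$; see [AnSS] for conditional results. Second, $\mathrm{GW}(k)\to\mathrm{GW}(k)[1/e]$ is injective except when $k$ is imperfect of characteristic $2$. Outside that case, property 1 determines the integral map on $\pi_0$. In that case, we claim agreement with the Euler characteristic of smooth proper varieties only after inverting $2$.

The retraction is modelled on Waldhausen's splitting $\mathbb S\to K(\mathbb S)\to\mathbb S$. We realize $K(\mathcal V_k)$ as the endomorphism ring of the unit in a category of spectral Mackey functors. In that category every variety $X$ is dualizable, and its Euler characteristic is $X$ itself.

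## 2. Three standard tools

All K-theory is connective. The ordinary Waldhausen categories that we construct have the isomorphisms as weak equivalences. In stable ∞-categories, every map is a cofibration.

**(T1) Products** [Bar1]. Call a Waldhausen ∞-category *monoidal* if it is symmetric monoidal, $\otimes$ is exact in each variable, and pushout products of cofibrations are cofibrations. Its K-theory is then an $E_\infty$-ring, functorially in exact symmetric monoidal functors.

**(T2) Traces** [HSS, Theorem 6.5 and Remark 6.6]. Let $\mathcal C$ be a small, idempotent-complete, stably symmetric monoidal ∞-category in which every object is dualizable. There is a natural $E_\infty$-map

$$\operatorname{tr}\colon K(\mathcal C)\to\operatorname{End}(\mathbf 1_{\mathcal C}).$$

Its restriction to the space of objects $\mathcal C^\simeq$ is the dimension map, which sends $x$ to the composite $\mathbf 1\to x\otimes x^\vee\simeq x^\vee\otimes x\to\mathbf 1$.

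**(T3) Descent** [V; AHW, Theorem 3.2.5]. A presheaf on varieties is a cdh sheaf exactly when it sends $\emptyset$ to a final object and sends Nisnevich squares and abstract blow-up squares to pullbacks. We call these *cdh squares*. The cdh ∞-topos of varieties is hypercomplete.

It follows that the $h(X)$ are compact generators of $\mathcal D$. It also gives an extension principle. Let $F$ be a symmetric monoidal functor from varieties to a presentably symmetric monoidal ∞-category. Suppose $F$ sends $\emptyset$ to an initial object and cdh squares to pushouts. Then $F$ extends uniquely to a colimit-preserving symmetric monoidal functor on cdh sheaves of spaces. If the target is stable, it extends to $\mathcal D$.

## 3. Two models for the K-theory of varieties

In Campbell's model, $\Omega^\infty K(\mathcal V_k)=\Omega|S_\bullet\mathcal V_k|$. Here $S_n\mathcal V_k$ is the groupoid of flags of closed immersions

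$$\emptyset=X_0\subset X_1\subset\dots\subset X_n,$$

with chosen complements $X_{ij}=X_j\setminus X_i$. The infinite loop structure is induced by disjoint union.

### 3.1 Partial finite maps

A variety is *AF* if each finite set of its points lies in an affine open. This class contains the affine varieties. It is closed under products, finite disjoint unions and locally closed subschemes.

We use Ferrand's theorem [Fe, Théorème 5.4]. Let $X'$ and $Y$ be AF, let $V\subset X'$ be a closed subscheme, and let $V\to Y$ be finite. Then the pushout $P=X'\sqcup_VY$ of ringed spaces is an AF scheme and is the pushout in schemes. The map $Y\to P$ is a closed immersion, $X'\to P$ is finite, and $X'\setminus V\cong P\setminus Y$. Locally, $P$ is the spectrum of a fibre product of rings. Since $X'\sqcup Y\to P$ is finite and schematically dominant, $P$ is separated, and it is of finite type by the Artin–Tate lemma.

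Let $\mathcal W$ be the category of AF varieties in which a morphism $X\to Y$ is an open subscheme $U\subset X$ with a finite morphism $U\to Y$. These compose as partial maps, and $\emptyset$ is a zero object. The cofibrations are the everywhere-defined closed immersions. Similar partial maps are used in [Ku].

**Lemma 3.1.** *With the product of varieties, $\mathcal W$ is a monoidal Waldhausen category. The cofibre of $Z\subset X$ is $X\setminus Z$.*

*Proof.* Let $Z\subset X$ be closed, and let $(V,g)\colon Z\to Y$ be a morphism. Put $X'=X\setminus(Z\setminus V)$ and $P=X'\sqcup_VY$. We claim that $P$ is the pushout in $\mathcal W$.

A compatible pair of morphisms to $T$ consists of opens $A\subset X$ and $B\subset Y$ with $A\cap Z=g^{-1}B$, and finite maps $A\to T$ and $B\to T$ that agree on $A\cap Z$. Then $A\subset X'$. The pair $(A,B)$ is the preimage of a unique open $C\subset P$, and the two maps glue uniquely to $C\to T$. This map is proper and quasi-finite, because $A\sqcup B\to C$ is finite surjective and $A\sqcup B\to T$ is finite. So it is finite, which proves the claim.

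The map $Y\to P$ is a cofibration, with complement $X\setminus Z$. Taking $Y=\emptyset$ gives the formula for the cofibre.

Product with a variety preserves these pushouts, by flatness over $k$. The pushout product of $Z_1\subset X_1$ and $Z_2\subset X_2$ is the inclusion of the scheme-theoretic union of $Z_1\times X_2$ and $X_1\times Z_2$. This follows from the formula $A/(I\cap J)=A/I\times_{A/(I+J)}A/J$. ∎

Thus $S_\bullet\mathcal W$ is the part of $S_\bullet\mathcal V_k$ consisting of AF varieties.

### 3.2 Piecewise maps

Let $\mathrm{Pw}$ be the following category. Its objects are varieties. A morphism $X\to Y$ is a family of maps $X(L)\to Y(L)$, for fields $L/k$, that is induced by a morphism of schemes on each piece of some finite partition of $X$ into reduced locally closed subschemes.

In $\mathrm{Pw}$, a variety is the coproduct of the pieces of any such partition. So each constructible subset $A\subset X$ defines an object, and $X\cong A\sqcup(X\setminus A)$.

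The category $\mathrm{Pw}$ has finite limits. To form a fibre product, partition the two sources so that both maps are morphisms of schemes, and take the fibre product of schemes. This has the universal property because morphisms from a reduced variety are determined by field-valued points. A map $T\to X\sqcup Y$ splits $T$ into two constructible subsets, so $\mathrm{Pw}$ is extensive.

Let $\mathrm{Pw}_+$ be the category of pointed objects $X_+=X\sqcup\operatorname{Spec}k$. It is a Waldhausen category whose cofibrations are the summand inclusions. Complements are unique, so $S_n\mathrm{Pw}_+\simeq(\mathrm{Pw}^\simeq)^n$. Hence $S_\bullet\mathrm{Pw}_+$ is the bar construction of $(\mathrm{Pw}^\simeq,\sqcup)$, and

$$\iota\colon\mathrm{Pw}^\simeq\longrightarrow\Omega^\infty K(\mathrm{Pw}_+)\quad\text{is a group completion.}\tag{2}$$

The functor $X\mapsto X_+$ from $\mathcal W$ to $\mathrm{Pw}_+$ is exact. It extends a partial map by sending the complement of its domain to the base point.

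**Proposition 3.2.** *The natural maps $K(\mathcal W)\to K(\mathcal V_k)\to K(\mathrm{Pw}_+)$ are equivalences.*

Descriptions of scissors congruence K-theory as a group completion are known [KLMMS]. We need these particular maps, so we give a proof. It adapts Quillen's dévissage [Q]; compare [CZ].

*Proof.* Let $\mathcal A$ be the class of all varieties or the class of AF varieties. We show that $|S_\bullet\mathcal A|\to|S_\bullet\mathrm{Pw}_+|$ is an equivalence.

*Step 1: reduced varieties.* Given a monotone map $a\colon[n]\to[1]$ and a flag $(X_{ij})$, replace $X_{ij}$ by its reduction whenever $a(j)=0$. This defines a simplicial homotopy from reduction to the identity. So we may restrict to reduced members of $\mathcal A$.

*Step 2: the Q-construction.* Let $Q\mathcal A$ be the category of reduced members of $\mathcal A$ in which a morphism $X\to Y$ consists of closed subsets $Z_0\subset Z_1\subset Y$ and an isomorphism $X\cong(Z_1\setminus Z_0)_{\mathrm{red}}$. Define $Q\mathrm{Pw}$ in the same way, using constructible subsets and piecewise isomorphisms.

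In both cases, the groupoid of chains of $n$ morphisms is equivalent to $S_{2n+1}$. Edgewise subdivision [W, §1.9] therefore identifies our map with $BQ\mathcal A\to BQ\mathrm{Pw}$. By Quillen's Theorem A, it suffices to show that the comma category $C(Y)$ of objects over $Y$ is contractible, for each reduced variety $Y$.

An object of $C(Y)$ is a triple $x=(A_0,A_1,X)$. Here $A_0\subset A_1\subset Y$ are constructible, and $X\in\mathcal A$ is reduced and is equipped with a piecewise isomorphism to $A_1\setminus A_0$. We use this isomorphism to identify underlying sets. The category $C(Y)$ is a preorder, in which $x\le x'$ means:

* $A_0'\subset A_0\subset A_1\subset A_1'$;
* $A_0\setminus A_0'$ and $A_1\setminus A_0'$ are closed in $X'$;
* the induced piecewise map $X\to X'$ is an immersion of schemes.

*Step 3: Noetherian induction on $Y$.* The case $Y=\emptyset$ is clear. Otherwise, it suffices to show that the inclusion of each finite full subcategory $J\subset C(Y)$ is null-homotopic.

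Choose $\eta\in Y$ whose residue field has maximal transcendence degree. It is a generic point of $Y$. Piecewise isomorphisms preserve residue fields, so $\eta$ is also a generic point of each $X$ that contains it. Hence $\eta$ has an affine open neighbourhood $U\subset Y$ such that, for every $x\in J$:

* $U$ lies in one of $A_0$, $A_1\setminus A_0$, $Y\setminus A_1$;
* in the middle case, $U\to X$ is an open immersion of schemes.

Define $u,v\colon J\to C(Y)$ by

$$u(x)=\begin{cases}(A_0\setminus U,\ A_1,\ X\sqcup U)&\text{if }U\subset A_0,\\ x&\text{otherwise,}\end{cases}\qquad v(x)=(A_0\setminus U,\ A_1\setminus U,\ X\setminus U).$$

Then $x\le u(x)\ge v(x)$, and $v$ is order-preserving.

To see that $u$ is order-preserving, let $x\le x'$. The cases $U\cap A_0=\emptyset$ and $U\subset A_0'$ are immediate. In the remaining case, $U\subset A_0\setminus A_0'$ and $u(x')=x'$. Since $U$ is open in $X'$, the set $(A_0\setminus A_0')\setminus U$ is closed in $X'$. In the reduced subscheme $X\cup U$ of $X'$, the subset $U$ is open. It is also closed there, being the intersection with $A_0\setminus A_0'$. So this subscheme is $X\sqcup U$, and $u(x)\le u(x')$.

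The inclusion of $J$ is thus homotopic to $v$. But $v$ factors through $C(Y\setminus U)$, which is contractible by induction. ∎

We give $K(\mathcal V_k)\simeq K(\mathcal W)$ the $E_\infty$-structure induced by the product of varieties through (T1).

## 4. The sheaf-valued measure

For varieties $X$ and $T$, consider the pairs $(U,f)$ in which $U\subset T$ is open and $f\colon U\to X$ has closed graph in $T\times X$. They form a presheaf of sets in $T$, pointed by $U=\emptyset$. Let $X^+$ be its cdh sheafification. This is a nonlinear version of Voevodsky's sheaf of quasi-finite cycles.

The construction is functorial on $\mathcal W$: a morphism $(V,g)\colon X\to Y$ sends $(U,f)$ to $(f^{-1}V,gf)$. The new graph is closed because $g$ is proper.

**Lemma 4.1.** *Let $X$ be open in a proper variety $\bar X$, and let $D\subset\bar X$ be a closed subscheme with complement $X$. The map $g\mapsto(g^{-1}X,g)$ induces an equivalence $\bar X_+/D_+\simeq X^+$ of pointed cdh sheaves of spaces.*

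*Proof.* Since $D\to\bar X$ is a monomorphism, the presheaf cofibre is a presheaf of sets. We show that the map is locally bijective.

Given $(U,f)$ over $T$, let $T'$ be the scheme-theoretic closure of the graph in $T\times\bar X$. Then $T'\to T$ is proper and is an isomorphism over $U$, so $T'$ and $(T\setminus U)_{\mathrm{red}}$ form a cdh cover of $T$. The intersection $T'\cap(T\times X)$ is the graph. So on $T'$ the section comes from the projection $T'\to\bar X$. On $(T\setminus U)_{\mathrm{red}}$ it is the base point. This proves local surjectivity.

Suppose two sections have the same image $(U,f)$. They agree on the scheme-theoretic closure of $U$ in $T$, since $\bar X$ is separated. Both are the base point on $(T\setminus U)_{\mathrm{red}}$. These two closed subschemes form a cdh cover. ∎

**Proposition 4.2.** *The functor $h^c=\Sigma^\infty(-)^+\colon\mathcal W\to\mathcal D^{\mathrm{prop}}$ is exact and symmetric monoidal.*

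*Proof.* It lands in $\mathcal D^{\mathrm{prop}}$ by Nagata compactification and Lemma 4.1.

Let $Z\subset X$ be closed, and let $\bar Z\subset\bar X$ be the union of $D$ and the scheme-theoretic closure of $Z$. Lemma 4.1 identifies $Z^+\to X^+\to(X\setminus Z)^+$ with the cofibre sequence

$$\bar Z_+/D_+\to\bar X_+/D_+\to\bar X_+/\bar Z_+.$$

In a pushout along a cofibration in $\mathcal W$, the map between the two complements is an isomorphism. The image square in $\mathcal D$ therefore induces an equivalence on cofibres, so it is a pushout.

The rule $((U,f),(V,g))\mapsto(U\cap V,(f,g))$ makes $(-)^+$ a lax symmetric monoidal functor to pointed sheaves of sets, hence to pointed sheaves of spaces. Choose compactifications $\bar X,\bar Y$ with boundaries $D,D'$. By Lemma 4.1 and descent for closed covers, both sides of $X^+\wedge Y^+\to(X\times Y)^+$ identify with

$$(\bar X\times\bar Y)_+\big/(D\times\bar Y\cup\bar X\times D')_+,$$

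compatibly with this map. Also $(\operatorname{Spec}k)^+=S^0$. So the lax structure is strong. ∎

By (T1) we obtain the $E_\infty$-map $\mu=K(h^c)$.

## 5. The retraction

### 5.1 Mackey functors

Let $\mathrm{Span}$ be the $(2,1)$-category of spans $X\leftarrow T\to Y$ in $\mathrm{Pw}$. It is symmetric monoidal under the product of varieties. Since $\mathrm{Pw}$ is extensive, $\mathrm{Span}$ is semiadditive, with direct sum $\sqcup$ [Bar2; BHoy, Appendix C].

Write $\mathcal P_\Sigma$ for presheaves of spaces that send finite coproducts to products. Put

$$\mathcal M=\mathcal P_\Sigma(\mathrm{Span})\otimes\mathrm{Sp}=\operatorname{Fun}^\times(\mathrm{Span}^{\mathrm{op}},\mathrm{Sp}).$$

This is Barwick's category of spectral Mackey functors on $\mathrm{Pw}$. The Yoneda functor $y\colon\mathrm{Span}\to\mathcal M$ is symmetric monoidal and preserves finite sums. The objects $y(X)$ are compact generators.

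By semiadditivity, product-preserving presheaves on $\mathrm{Span}$ take values in $E_\infty$-monoids. Group completion preserves finite products, so stabilization is computed by objectwise group completion. The monoid of spans $*\leftarrow X\to *$ is $(\mathrm{Pw}^\simeq,\sqcup)$. Therefore

$$\iota'\colon\mathrm{Pw}^\simeq=\operatorname{Map}_{\mathrm{Span}}(*,*)\longrightarrow\Omega^\infty\operatorname{End}(\mathbf 1_{\mathcal M})\quad\text{is a group completion.}\tag{3}$$

**Lemma 5.1.** *Every object of $\mathcal M^\omega$ is dualizable. The map of spaces $\dim\circ\,y\colon\mathrm{Pw}^\simeq\to\Omega^\infty\operatorname{End}(\mathbf 1_{\mathcal M})$ is homotopic to $\iota'$.*

*Proof.* In the span category of any category with finite limits, each object $X$ is self-dual. The duality maps are

$$*\leftarrow X\xrightarrow{\Delta}X\times X,\qquad X\times X\xleftarrow{\Delta}X\to *.$$

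This proves the first claim. The dimension of $X$ is the composite span, whose middle term is $X\times_{X\times X}X=X$.

To obtain a homotopy on the whole groupoid $G=\mathrm{Pw}^\simeq$, apply this computation to the tautological object of $\operatorname{Fun}(G,\mathrm{Pw})$. Then apply the symmetric monoidal functor from spans in $\operatorname{Fun}(G,\mathrm{Pw})$ to $\operatorname{Fun}(G,\mathrm{Span})$. It shows that the dimension map $G\to\operatorname{Map}_{\mathrm{Span}}(*,*)=G$ is homotopic to the identity. Finally, apply $y$. ∎

### 5.2 From cdh sheaves to Mackey functors

In $\mathrm{Pw}$, each cdh square is isomorphic to one of the form

$$\begin{array}{ccc}B&\to&B\sqcup C\\ \downarrow&&\downarrow\\ A&\to&A\sqcup C.\end{array}$$

Such a square is a pushout in $\mathcal P_\Sigma(\mathrm{Pw})$ and in $\mathcal M$. By (T3) we get colimit-preserving symmetric monoidal functors

$$\gamma\colon\mathrm{Shv}_{\mathrm{cdh},*}\to\mathcal P_\Sigma(\mathrm{Pw})_*,\qquad\Psi\colon\mathcal D\to\mathcal M,$$

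with $\gamma(X_+)=X_+$ and $\Psi h(X)=y(X)$. In particular, $\Psi$ preserves compact objects.

Let $\psi\colon\mathcal P_\Sigma(\mathrm{Pw})_*\to\mathcal M$ be the colimit-preserving extension of $y|_{\mathrm{Pw}}$. The universal property gives $\Psi\Sigma^\infty\simeq\psi\gamma$. Regard $\mathrm{Pw}_+$ as a full subcategory of $\mathcal P_\Sigma(\mathrm{Pw})_*$. The restriction $\psi\colon\mathrm{Pw}_+\to\mathcal M^\omega$ preserves finite coproducts, so it is exact.

**Lemma 5.2.** *The functor $\Psi h^c$ is equivalent to the composite $\mathcal W\to\mathrm{Pw}_+\xrightarrow{\psi}\mathcal M^\omega$.*

*Proof.* The section $(X,\mathrm{id})$ defines a map $X_+\to X^+$. Since $\bar X\cong X\sqcup D$ in $\mathrm{Pw}$, Lemma 4.1 shows that it induces an equivalence $X_+\simeq\gamma(X^+)$.

We check that this is natural on $\mathcal W$. Both sides lie in the ordinary category $\mathrm{Pw}_+$, so it suffices to check one morphism $(U,f)\colon X\to Y$ at a time. We may check separately on the summands $U$ and $X\setminus U$ of $X$. On $U$, the composite $X\to X^+\to Y^+$ equals $U\xrightarrow{f}Y\to Y^+$. On $X\setminus U$, it is the base point. This is the required formula. Now apply $\psi$. ∎

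### 5.3 Proof of Theorem A

Consider the composite of $E_\infty$-maps

$$\Theta\colon K(\mathcal V_k)\xrightarrow{\mu}K(\mathcal D^{\mathrm{prop}})\to K(\mathcal D^\omega)\xrightarrow{K(\Psi)}K(\mathcal M^\omega)\xrightarrow{\operatorname{tr}}\operatorname{End}(\mathbf 1_{\mathcal M}).$$

We claim that $\Theta$ is an equivalence. By Proposition 3.2 and Lemma 5.2, it suffices to prove this for

$$\theta=\operatorname{tr}\circ K(\psi)\colon K(\mathrm{Pw}_+)\to\operatorname{End}(\mathbf 1_{\mathcal M}).$$

By (T2) and Lemma 5.1, we have $\Omega^\infty\theta\circ\iota\simeq\iota'$ as maps of spaces. Apply the group completion theorem [MS] to (2) and (3). It says that each of $\iota_*$ and $\iota'_*$ exhibits the Pontryagin ring of its target as the localization

$$H_*(\mathrm{Pw}^\simeq;\mathbb Z)\bigl[(\pi_0\mathrm{Pw}^\simeq)^{-1}\bigr].$$

The map $(\Omega^\infty\theta)_*$ is a ring map under $H_*(\mathrm{Pw}^\simeq;\mathbb Z)$ between these localizations, so it is an isomorphism. A homology equivalence of infinite loop spaces is an equivalence. Both spectra are connective, so the claim follows.

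Define

$$\rho=\Theta^{-1}\circ\operatorname{tr}\circ K(\Psi).$$

This is the required $E_\infty$-retraction.

The group $K_0(\mathcal D^{\mathrm{prop}})$ is generated by the classes $[h(X)]=\mu[X]$ with $X$ proper. So $\pi_0\mu$ is surjective, and hence bijective.

For the last assertion, consider the unit functor $\mathrm{Sp}^\omega\to\mathcal D^{\mathrm{prop}}$. By naturality of the trace, the restriction of $\rho$ to $K(\mathbb S)$ factors through $\mathbb S$. It therefore vanishes rationally in positive degrees. By the theorems of Waldhausen and Borel,

$$K_{4i+1}(\mathbb S)_{\mathbb Q}\cong K_{4i+1}(\mathbb Q)_{\mathbb Q}\cong\mathbb Q\qquad(i\ge1).$$

For a prime $\ell\ne e$, geometric $\ell$-adic homology gives an exact functor $\mathcal D^{\mathrm{prop}}\to\operatorname{Perf}(\mathbb Q_\ell)$ preserving the unit. Field extensions are rationally injective on K-theory. So $K_{4i+1}(\mathbb S)_{\mathbb Q}$ injects into $K_{4i+1}(\mathcal D^{\mathrm{prop}})_{\mathbb Q}$. Its image lies in the kernel of the retraction, and this kernel is isomorphic to the cokernel of $\mu$. ∎

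### 5.4 Proof of Corollary B

We take the cdh site in (1) to consist of varieties. By hypercompleteness, $\Sigma^\infty$ is an exact functor from perfect pointed simplicial sheaves to $\mathcal D^\omega$. It suffices to identify the resulting map $K(\mathcal V_k)\to K(\mathcal D^\omega)$ with that of Theorem A.

The construction in [N, §§5–6] assigns to $X$ a pro-object with terms $\operatorname{Cone}(\tilde D_\bullet\to\tilde X_\bullet)$. Here $\tilde D_\bullet\to\tilde X_\bullet$ is a hyperenvelope of the boundary inclusion $D\to\bar X$ of a compactification. Each cone maps to $X^+$: use $\tilde X_\bullet\to\bar X\to X^+$, and send the cone on $\tilde D_\bullet$ to the base point. This map is a local weak equivalence, by Lemma 4.1 and because hyperenvelopes are cdh hypercovers.

The transition maps of the pro-object cover maps of pairs $(\bar X,D)$. So do the maps assigned in [N] to closed and open immersions. On the sheaves $X^+$, these maps of pairs induce the identity, the inclusion and the collapse map, respectively. We thus have a natural weak equivalence from Nanavaty's functor to the constant pro-objects $X^+$. The two functors induce homotopic maps on $S_\bullet$-constructions, compatibly with disjoint union. Theorem A now supplies the retractions. ∎

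**Remark 5.3.** The splitting cannot in general be moved one step further along the top row of Theorem C. Over $\mathbb C$, the class $[\mathbb A^1]$ is a zero divisor in $K_0(\mathcal V_{\mathbb C})$ [Bor], but its image in $K_0(\mathrm{SH}(\mathbb C)^\omega)$ is a unit.

## 6. Motivic realizations

Let $\Lambda$ be as in Theorem C. For a variety $f\colon X\to\operatorname{Spec}k$, put $H(X)=f_*\mathbf 1_X\in\mathrm{SH}(k)_\Lambda$. We use the six operations and cdh descent for $\mathrm{SH}$ [CD2]. The following lemma assembles known facts; compare [JY].

**Lemma 6.1.** *Compact objects of $\mathrm{SH}(k)_\Lambda$ are dualizable. Each $H(X)$ is compact, and $H(X)\otimes H(Y)\to H(X\times Y)$ is an equivalence.*

*Proof.* Universal homeomorphisms of $k$-schemes induce equivalences on $\mathrm{SH}[1/e]$ [EK, Theorem 2.1.1], and (RS) forces $k$ to be perfect. So we may assume $k$ is perfect. We use two facts.

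(a) Compact objects of $\mathrm{SH}(k)_\Lambda$ are dualizable.

(b) The object $\mathbf 1_X$ lies in the thick subcategory of $\mathrm{SH}(X)_\Lambda$ generated by twists of the objects $a_*\mathbf 1_T$, with $a\colon T\to X$ proper and $T$ smooth over $k$.

For $\Lambda=\mathbb Z[1/e]$, these are [EK, Theorem 3.2.1 and Proposition 3.1.3], due over perfect fields to Riou and to Bondarko–Déglise.

Under (RS), fact (b) follows from abstract blow-up squares by induction on dimension. Localization and the same induction show that each $f_!\mathbf 1$ is built from the $H(T)$ with $T$ smooth projective, so it is dualizable. For smooth $X$ we have $\Sigma^\infty_+X=f_!\Sigma^{T_X}\mathbf 1$. Stratifying $X$ so that $T_X$ is trivial on each stratum then gives (a).

For smooth $T$, the object $H(T)$ is the dual of $\Sigma^\infty_+T$. By (a), the remaining claims hold for smooth varieties. By (b), every $H(X)$ is compact. Finally, let $g\colon Y\to\operatorname{Spec}k$ be the structure map, and consider

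$$f_*A\otimes g_*B\to(f\times g)_*(A\boxtimes B).$$

Both sides are exact in $A$ and in $B$. For generators as in (b), proper base change and the projection formula identify this map with a twist of the Künneth map for smooth varieties. So it is an equivalence for $A=\mathbf 1_X$ and $B=\mathbf 1_Y$. ∎

The contravariant functor $H$ takes values in commutative algebras. By the lemma it sends finite products to coproducts, so it is symmetric monoidal. It sends cdh squares to pullbacks. By (T3), the functor $M(X)=H(X)^\vee$ extends to an exact symmetric monoidal functor

$$M\colon\mathcal D^\omega\to\mathrm{SH}(k)_\Lambda^\omega.$$

For smooth $X$ we have $M(X)=\Sigma^\infty_+X$. The localization sequence $f_!\mathbf 1\to H(\bar X)\to H(D)$ gives

$$M(h^cX)\simeq(f_!\mathbf 1)^\vee.\tag{4}$$

**Proof of Theorem C(2).** Compose $M$ with the symmetric monoidal functor to $\mathrm{DM}(k',R)$. We check that the result lands in the thick subcategory generated by the motives of smooth projective varieties, which under our hypotheses is $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k',R)$.

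Suppose $\Lambda=\mathbb Z[1/e]$. The motivic cohomology spectrum $HR$ is a filtered colimit of dualizable objects, so $HR\otimes f_*\mathbf 1\simeq f_*f^*HR$. Its dual in $\mathrm{DM}(k',R)$ is Voevodsky's motive of $X_{k'}$ [CD1, §8]. This motive lies in the stated subcategory by [Bo] and [Ke, Chapter 5]. Under (RS), use induction on dimension instead: abstract blow-ups reduce to smooth varieties, and Gysin triangles compare these with smooth projective birational models.

The category $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k',R)$ has Bondarko's bounded weight structure, compatible with the tensor product. The homotopy category of its heart is $\mathrm{Chow}^{\mathrm{eff}}(k',R)$. By Aoki [Ao], the weight complex functor to bounded complexes, with chain homotopy equivalences inverted, is exact and symmetric monoidal. Applying (T1) gives the lower branch of Theorem C.

By (4), this branch sends $[X]$ to the class of the weight complex of $M^c(X)$. In particular, it sends a smooth projective variety to its Chow motive. Under (RS) such classes generate $K_0(\mathcal V_k)$, so we recover the measure of [GS]. ∎

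## 7. The integral trace

Put $E=\operatorname{End}(\mathbf 1_k)$ and $\mathcal C=\mathrm{SH}(k)_\Lambda^\omega$. By Lemma 6.1 and (T2), there is a trace $K(\mathcal C)\to E_\Lambda$. If $\Lambda=\mathbb Z$, take this to be $\tau$; then Theorem C(1) follows from (4), and C(3) is immediate. From now on, $k$ has characteristic $p>0$ and $\Lambda=\mathbb Z[1/p]$.

We need a form of Bachmann's theorem that motivic spectra are $\mathbb Z$-linear at the characteristic [Bac]. We include a proof of the precise statement used. In this section, discrete rings are regarded as Eilenberg–Mac Lane spectra.

**Lemma 7.1** (after Bachmann). *There is an $E_\infty$-map $\mathbb Z_{(p)}\to E_{(p)}$.*

*Proof.* Let $\Delta^\bullet$ be the algebraic cosimplicial simplex over $k$. For $S=\Delta^m$, let $F(S)=\coprod_nF_n(S)$ be the groupoid of finite étale $S$-schemes whose monodromy group is a $p$-group, graded by degree. These schemes are closed under sums, products, summands and pullback.

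As in §3.2, the group completion $A(S)$ of $F(S)$ is the K-theory of the monoidal Waldhausen category of the pointed schemes $T_+$, for $T\in F(S)$. Each $\Sigma^\infty T_+$ is dualizable in $\mathrm{SH}(S)$. By (T1) and (T2), we obtain $E_\infty$-maps $A(S)\to\operatorname{End}(\mathbf 1_S)$, natural in $S$. Homotopy invariance gives an $E_\infty$-map

$$A:=|A(\Delta^\bullet)|\longrightarrow E.$$

It suffices to prove $A_{(p)}\simeq\mathbb Z_{(p)}$. The spectrum $A$ is the group completion of $\coprod_n|F_n(\Delta^\bullet)|$. By the group completion theorem, it is enough to show that each $|F_n(\Delta^\bullet)|$ has the $\mathbb Z_{(p)}$-homology of a point.

For a finite group $P$, let $T_P(S)$ be the groupoid of étale $P$-torsors on $S$. We claim that

$$|T_P(\Delta^\bullet)|\simeq *\quad\text{when $P$ is a $p$-group.}\tag{5}$$

By Artin–Schreier theory, $T_{\mathbb Z/p}(S)$ is the homotopy quotient of $\mathcal O(S)$ by $\mathcal O(S)$, acting through $x\mapsto x^p-x$. The simplicial ring $\mathcal O(\Delta^\bullet)$ is contractible, since $0=1$ in its $\pi_0$. This proves (5) for $P=\mathbb Z/p$.

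For general nontrivial $P$, choose a central subgroup $C\cong\mathbb Z/p$. Since $S$ is affine, $H^2_{\text{ét}}(S,C)=0$. So $T_{P/C}(S)$ is the homotopy quotient of $T_P(S)$ by $T_C(S)$. After realization we get $|T_P(\Delta^\bullet)|\simeq|T_{P/C}(\Delta^\bullet)|$, and (5) follows by induction.

Now let $P$ be a Sylow $p$-subgroup of $G=\Sigma_n$, and put $O=G/P$. The essential image of $T_P(S)\to T_G(S)$ is $F_n(S)$. So $F_n(S)$ is the realization of the Čech nerve of this map. Its $r$-th term is the groupoid of $S$-points of the quotient stack $[O^{r+1}/G]$.

All stabilizers in $O^{r+1}$ are $p$-groups, and $S$ is connected. By (5), the natural map from $|[O^{r+1}/G](\Delta^\bullet)|$ to the orbit set $O^{r+1}/G$ is an equivalence. Hence

$$|F_n(\Delta^\bullet)|\simeq|O^{\bullet+1}/G|.$$

The augmented complex $\mathbb Z_{(p)}[O^{\bullet+1}]\to\mathbb Z_{(p)}$ has the $G$-equivariant contraction

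$$x\longmapsto\frac1{|O|}\sum_{o\in O}(o,x).$$

Its complex of coinvariants is therefore contractible, as required. ∎

**Proof of Theorem C(1).** There is a pullback square of $E_\infty$-rings

$$\begin{array}{ccc}E&\to&E[1/p]\\ \downarrow&&\downarrow\\ E_{(p)}&\to&E_{\mathbb Q}.\end{array}\tag{6}$$

Since $-1$ is a sum of squares in $k$, Morel's theorem gives $\mathrm{SH}(k)_{\mathbb Q}\simeq\mathrm{DM}(k,\mathbb Q)$ [CD2, §§16.1–16.2]. The weight-zero rational motivic cohomology of a field is $\mathbb Q$, in degree zero. So $E_{\mathbb Q}\simeq\mathbb Q$.

Consider the composite

$$K(\mathcal C)\xrightarrow{\operatorname{tr}}E[1/p]\to E_{\mathbb Q}\simeq\mathbb Q.$$

On $\pi_0$, it sends an object to its dimension. This dimension is an integer. Indeed, for $\ell\ne p$, the $\ell$-adic realization $\mathcal C\to\operatorname{Perf}(\mathbb Q_\ell)$ is symmetric monoidal, so the dimension is an alternating sum of Betti numbers. Lemma 7.1 now gives an $E_\infty$-map

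$$K(\mathcal C)\to K_0(\mathcal C)\xrightarrow{\dim}\mathbb Z\to E_{(p)}.$$

An $E_\infty$-map from a connective ring to a discrete ring is determined, up to contractible choice, by its effect on $\pi_0$. So this map and $\operatorname{tr}$ have canonically homotopic composites to $E_{\mathbb Q}$. By (6), they define an $E_\infty$-map

$$\tau\colon K(\mathcal C)\to E$$

lifting the trace. An object and its dual have the same dimension, so (4) gives the stated value on $[X]$. ∎

**Proof of Theorem C(3).** For a field of characteristic $p$, Bachmann–Hopkins [BHop, §1.2] prove

$$\pi_{**}\mathbf 1_p^\wedge\cong\operatorname{Ext}(BP_{2*}BP)\otimes_{\mathbb Z[\eta]}K_*^{MW}(k)_p^\wedge,$$

where the Adams–Novikov group $\operatorname{Ext}^{s,2w}$ has motivic bidegree $(2w-s,w)$.

If $k$ is perfect, its positive Milnor K-groups are uniquely $p$-divisible, and $K_*^{MW}(k)_p^\wedge=\mathbb Z_p[\eta]/(2\eta)$. The weight-zero part of the formula is then $\mathbb Z_p$, in degree zero. Thus the map $\mathbb Z_{(p)}\to E_{(p)}$ is an equivalence after $p$-completion. It is also a rational equivalence, so it is an equivalence.

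For a connective $E_\infty$-ring $B$, square (6) now shows that

$$\operatorname{Map}_{E_\infty}(B,E)\to\operatorname{Map}_{E_\infty}(B,E[1/p])$$

is a pullback of the injection of sets $\operatorname{Hom}(\pi_0B,\mathbb Z_{(p)})\to\operatorname{Hom}(\pi_0B,\mathbb Q)$. Its fibres are therefore empty or contractible.

Taking $B=K(\mathcal C)$ proves uniqueness. Next take $B$ to be the K-theory of the dualizable objects of $\mathrm{SH}(k)$. The integral trace and the restriction of $\tau$ agree after inverting $p$, by naturality in (T2). Hence they agree. ∎
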